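\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\imp}{\supset}
\newcommand{\diam}{\Diamond}
\newcommand{\seq}{\Rightarrow}
\newcommand{\lo}[1]{\mathsf{#1}}
\newcommand{\LL}{\lo{L}}
\newcommand{\ML}{\lo{M.L}}
\newcommand{\CL}{\lo{C.L}}
\newcommand{\MX}{\lo{MX}}
\newcommand{\MMX}{\lo{M.MX}}
\newcommand{\CMX}{\lo{C.MX}}
\newcommand{\SL}{\lo{S4}\oplus\lo{L}}
\newcommand{\Triv}{\lo{Triv}}
\newcommand{\lan}{\mathcal L}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\pow}{\mathcal P}
\newcommand{\ts}[1]{\llbracket #1\rrbracket}
\newcommand{\cd}[1]{\langle #1\rangle}
\newcommand{\Fr}{\mathit{Fr}}
\newcommand{\Pure}{\mathit{Pure}}
\newcommand{\PS}{\textsc{PSpace}}
\newcommand{\NN}{\textsc{N2ExpTime}}
\newcommand{\coNN}{\textsc{coN2ExpTime}}

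\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\title{The complexity of non-iterative modal logics\\ and of their minimal and constructive counterparts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A classical modal logic is non-iterative if it can be axiomatised without nesting modalities. Lewis proved in 1974 that finitely many such axioms always define a decidable logic, and the familiar examples all belong to \PS. We show that the exact worst-case complexity of this class is \coNN, and that the same holds for the minimal counterparts of its monotone members. The lower bound is attained by a sublogic of K that extends the monotone logic M with a single axiom. This logic and its minimal and constructive counterparts are \coNN-complete, already on formulas of modal depth one. Consequently none of them is in \PS, and none has an analytic sequent calculus of the usual kind. We also obtain two positive results. The twenty-eight minimal and constructive logics considered by Dalmonte are \PS-complete, as he conjectured. Moreover, for every non-degenerate monotone logic with axioms of rank~1, the $\diam$-free fragments of the two counterparts are \PS-complete, however complex the classical logic is.
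\end{abstract}

\section{Introduction}

Modal logics with an intuitionistic or weaker propositional base come in several families, which differ in their computational behaviour as much as in their axioms. The constructive systems, whose prototype is $\lo{C.K}$ \cite{Bellin}, have ordinary cut-free Gentzen calculi and are regarded as the tractable end of the spectrum (see \cite{GO} for a recent comparison with stronger systems). Dalmonte \cite{Dal} gave a uniform recipe for producing such logics. To a classical modal logic $\LL$ it assigns the \emph{minimal counterpart} $\ML$ defined by
\[A\in\ML \quad\text{if and only if}\quad A^t\in\SL,\]
where $t$ is a G\"odel--Johansson translation and $\oplus$ denotes fusion. Adding $\bot\imp A$ yields the \emph{constructive counterpart} $\CL$. He studied the fourteen logics obtained from the monotone logic $\lo M$ by means of the axioms
\begin{center}
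\begin{tabular}{llllll}
$N$ & $\Box\top$ & $C$ & $\Box p\land\Box q\imp\Box(p\land q)$ & $P$ & $\neg\Box\bot$\\
$D$ & $\Box p\imp\diam p$ & $T$ & $\Box p\imp p$
\end{tabular}
\end{center}
and showed that in these cases $\ML$ also arises from a cut-free calculus for $\LL$ by allowing exactly one formula in the succedent. He proved three of the resulting twenty-eight systems \PS-complete, and conjectured the same for the others.

The axioms above are \emph{non-iterative}: no modality occurs in the scope of another. Classical logics of this kind have a well-developed general theory. Lewis \cite{Lewis} proved that they all have the finite model property, so that the finitely axiomatised ones are decidable. Vardi \cite{Vardi} showed that the standard examples are in \textsc{coNP} without $C$, and in \PS\ with it. Schr\"oder and Pattinson \cite{SP} obtained a \PS\ bound for every logic of rank~1 that comes with a suitably closed and tractable set of rules. Lellmann and Pattinson \cite{LP} turned arbitrary finite sets of non-iterative axioms into sequent rules. This gave a generic but expensive decision procedure, and a \PS\ bound under an additional assumption on contraction. One may therefore suspect that the side conditions are dispensable, and that the absence of nesting by itself guarantees polynomial space. To our knowledge, no finitely axiomatised non-iterative logic has been shown to lie outside \PS, and the complexity of Lewis's class has remained undetermined.

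In this paper we determine this complexity, both over the classical and over the minimal base. Lewis's construction places $\LL$ and $\ML$ in \coNN\ (Theorem~\ref{th:upper}). Our main result is that this bound cannot be improved (Theorem~\ref{th:main}):
\begin{quote}\itshape
There is an axiom $X$ of rank~1 such that $\MX:=\lo M+X$ is contained in $\lo K$, and the three logics $\MX$, $\MMX$ and $\CMX$ are \coNN-complete.
\end{quote}
Thus \PS\ fails unconditionally as a general bound, for the classical logics and for their counterparts.

The reason is that $n$ variables describe $2^n$ valuations, so that the neighbourhoods of one world form a table with $2^{2^n}$ entries. We show that a fixed axiom can force this table to contain a tiling. Encoding computations in a power of a finite structure is an idea known from the work of Kozik \cite{Kozik} and Willard \cite{Willard} in universal algebra. Here there are two further obstacles. First, only one unary monotone operator is available, and the usual simulations of several operators by one \cite{KW} rely on nesting. We replace them with a configuration of neighbourhoods that can be realised in only one way. Second, the hard formulas must remain derivable in the minimal counterpart, where classical negation is not available.

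We complement the lower bound with two results on the reach of \PS. The conjecture of \cite{Dal} is true for the twenty-eight logics (Theorem~\ref{th:28}); this needs only standard proof search. More surprisingly, the \PS\ bound holds for the $\diam$-free fragments of the counterparts of \emph{all} non-degenerate monotone logics of rank~1. Such a fragment depends on just two invariants of the classical logic (Theorem~\ref{th:box}).

We proceed as follows. Sections~\ref{sec:syn} and~\ref{sec:sem} fix the notation. Section~\ref{sec:upper} contains the upper bounds. In Section~\ref{sec:hard} we construct $\MX$, and in Section~\ref{sec:rel} we transfer its hardness to the counterparts. Section~\ref{sec:pspace} deals with polynomial space, and Section~\ref{sec:disc} with consequences and open questions.

\subsection{Syntactic preliminaries}\label{sec:syn}

The formulas of $\lan$ are built from variables and $\bot$ by means of $\land,\lor,\imp,\Box,\diam$. The symbols $\top,\neg,\equiv$ are the usual abbreviations. A formula is \emph{propositional} if it contains no modality, and \emph{positive} if it is built from variables with $\land$ and $\lor$ only. A non-iterative formula has \emph{rank~1} if each occurrence of a variable is in the scope of a modality. We write $\lo{MPL}$ and $\lo{IPL}$ for minimal and intuitionistic propositional logic.

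For a set of formulas $\mathit{Ax}$, the \emph{classical logic} $\lo M+\mathit{Ax}$ is the least set that contains all instances of the classical tautologies, of $\Box p\equiv\neg\diam\neg p$ and of $\mathit{Ax}$, and is closed under modus ponens and the rules
\[\mathit{mon}_\Box\ \frac{A\imp B}{\Box A\imp\Box B}\qquad\qquad \mathit{mon}_\diam\ \frac{A\imp B}{\diam A\imp\diam B}.\]
All classical logics below are of this form. We call one \emph{non-iterative}, or \emph{of rank~1}, if it comes with a set $\mathit{Ax}$ of formulas of that kind. In particular $\lo{MC}=\lo M+C$ and $\lo K=\lo{MC}+N$ have rank~1. A logic is \emph{non-degenerate} if it is contained in $\Triv:=\lo M+(\Box p\equiv p)$. Every sublogic of $\lo K$ is non-degenerate.

The fusion $\SL$ is the bimodal logic given by the axioms and rules of $\lo{S4}$ for $\Box_1,\diam_1$ and those of $\LL$ for $\Box_2,\diam_2$. Its language has an additional variable $f$.

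\begin{definition}[Counterparts \cite{Dal}]
The translation $t$ commutes with $\land$ and $\lor$, and
\begin{gather*}
p^t=\Box_1p,\qquad \bot^t=\Box_1f,\qquad (A\imp B)^t=\Box_1(A^t\imp B^t),\\
(\Box A)^t=\Box_1\Box_2A^t,\qquad(\diam A)^t=\Box_1\diam_2A^t.
\end{gather*}
We put $\ML=\{A\mid A^t\in\SL\}$. The logic $\CL$ is the closure of $\ML\cup\{\bot\imp A\mid A\in\lan\}$ under modus ponens, $\mathit{mon}_\Box$ and $\mathit{mon}_\diam$.
\end{definition}

Erasing $\Box_1$, $\diam_1$ and the index $2$, and replacing $f$ with $\bot$, maps $\SL$ into $\LL$ and $A^t$ to $A$. Hence $\ML\subseteq\CL\subseteq\LL$. For the same reason, a formula belongs to $\LL$ if and only if its copy with index $2$ belongs to $\SL$.

The complexity of a logic is that of its set of theorems, and hardness refers to polynomial-time many-one reductions. The class \NN\ is nondeterministic time $2^{2^{n^{O(1)}}}$.

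\subsection{Semantic preliminaries}\label{sec:sem}

A \emph{family} on a non-empty set $\W$ is a possibly empty set $\A\subseteq\pow(\W)$ closed under supersets. An assignment of subsets of $\W$ to the variables gives each propositional formula $B$ a truth set $\ts B$. We declare $\Box B$ true if $\ts B\in\A$, and $\diam B$ true if $\W\setminus\ts B\notin\A$. If variables outside modalities are evaluated at a point $w$, every non-iterative formula receives a truth value. The family \emph{validates the formula at $w$} if it is true under all assignments. For formulas of rank~1 the point plays no role.

\begin{definition}[Models]
Let $\LL=\lo M+\mathit{Ax}$ be non-iterative. An \emph{$\LL$-model} is a tuple $\langle\W,\le,\N,\V\rangle$, where $\le$ is a preorder on $\W$, each $\N(w)$ is a family on $\W$ that validates $\mathit{Ax}$ at $w$, and $\V$ is an assignment. At a world $w$, the modalities $\Box_1,\diam_1$ are interpreted by $\le$ and the modalities $\Box_2,\diam_2$ by $\N(w)$.
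\end{definition}

Every theorem of $\SL$ is true at all worlds of all $\LL$-models. For $A\in\lan$, we say that $w$ \emph{forces} $A$, and write $w\Vdash A$, if $A^t$ is true at $w$. Let $\|A\|$ be the set of worlds forcing $A$. This set is upward closed, the connectives obey the usual clauses of minimal logic, and
\begin{center}
\begin{tabular}{lll}
$w\Vdash\Box A$ & iff & $\|A\|\in\N(v)$ for all $v\ge w$;\\
$w\Vdash\diam A$ & iff & $\W\setminus\|A\|\notin\N(v)$ for all $v\ge w$.
\end{tabular}
\end{center}
Worlds that force $\bot$ are called \emph{fallible}.

The \emph{image} of a family $\A$ under a map $g:\W\to\W'$ is $\{\alpha\subseteq\W'\mid g^{-1}(\alpha)\in\A\}$. By taking preimages of assignments, one sees that the image validates every formula of rank~1 that $\A$ validates. In particular, if $\LL$ is non-degenerate and of rank~1, then each family $\U_w:=\{\alpha\mid w\in\alpha\}$ validates its axioms, being an image of the family $\{\{w\}\}$ on $\{w\}$.

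\section{Upper bounds via bimodal companions}\label{sec:upper}

The following lemma is Lewis's construction \cite{Lewis}, combined with the usual filtration for $\lo{S4}$.

\begin{lemma}[Finite models]\label{lem:fmp}
Let $\LL$ be non-iterative. If $A\notin\SL$, then $A$ is false at some world of an $\LL$-model with $2^{O(|A|)}$ worlds.
\end{lemma}
\begin{proof}
Eliminate the diamonds from $A$ by duality, and let $\Sigma$ be the set of subformulas of the result. Let $\W$ consist of the sets $\Phi\cap\Sigma$ with $\Phi$ maximal consistent in $\SL$. For each $w\in\W$ choose such a set $\Phi_w$ with $\Phi_w\cap\Sigma=w$. For $\alpha\subseteq\W$ put
\[\chi_\alpha=\bigvee_{w\in\alpha}\Big(\bigwedge_{B\in w}B\land\bigwedge_{B\in\Sigma\setminus w}\neg B\Big).\]
A maximal consistent $\Phi$ contains $\chi_\alpha$ if and only if $\Phi\cap\Sigma\in\alpha$. So, up to provable equivalence, $\alpha\mapsto\chi_\alpha$ preserves the Boolean operations, and each $B\in\Sigma$ is $\chi_{\{w\mid B\in w\}}$.

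Let $w\le v$ if every formula $\Box_1B$ in $w$ is in $v$. Put $\N(w)=\{\alpha\mid\Box_2\chi_\alpha\in\Phi_w\}$ and $\V(p)=\{w\mid p\in w\}$. By $\mathit{mon}_\Box$, $\N(w)$ is a family. An axiom of $\LL$ is true at $w$ under an assignment $p\mapsto\alpha_p$ if and only if $\Phi_w$ contains its instance under $p\mapsto\chi_{\alpha_p}$, which it does. Hence we have an $\LL$-model.

By induction, $B\in\Sigma$ is true at $w$ if and only if $B\in w$. The case of $\Box_2$ follows from the definition of $\N$. If $\Box_1B\in w$ and $w\le v$, then $\Box_1B\in v$ and so $B\in v$. If $\Box_1B\notin w$, then the $\Box_1$-formulas of $w$ are consistent with $\neg B$ by the axioms of $\lo{S4}$, which yields $v\ge w$ with $B\notin v$. Since $\neg A$ is consistent, some world falsifies $A$.
\end{proof}

To treat $\CL$ we adjoin $\bot$ disjunctively, an idea used for lax logic in \cite{FM}. Let $\circ$ commute with $\bot,\land,\lor,\imp$, and put
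\[p^\circ=p\lor\bot,\qquad(\Box A)^\circ=\Box A^\circ\lor\bot,\qquad(\diam A)^\circ=\diam A^\circ\lor\bot.\]

\begin{lemma}\label{lem:circ}
If $\LL$ is non-degenerate and of rank~1, then $A\in\CL$ if and only if $A^\circ\in\ML$.
\end{lemma}
\begin{proof}
($\Leftarrow$) By induction on $A$, the logic $\CL$ contains $A\equiv A^\circ$.

($\Rightarrow$) Suppose that $A^\circ\notin\ML$, and take an $\LL$-model in which it is not forced everywhere. Note that fallible worlds force all formulas $B^\circ$. We define a new model on $\W'=\{(w,v)\mid w\le v\}$. Pairs are ordered by their first components. A variable $p$ holds at $(w,v)$ if $w\Vdash p^\circ$, and $f$ holds there if $w$ is fallible. If $w$ is fallible, let $\N'(w,v)=\U_{(w,v)}$. Otherwise let $\N'(w,v)$ be the image of $\N(v)$ under $u\mapsto(u,u)$. This is an $\LL$-model.

We show by induction that $(w,v)\Vdash B$ if and only if $w\Vdash B^\circ$. Only the modal cases need attention. If $w$ is fallible, then all pairs above $(w,v)$ force $B$ by the induction hypothesis and carry their own family $\U$. Hence $(w,v)$ forces $\Box B$ and $\diam B$, as required. If $w$ is not fallible, consider the pairs $(w',v')$ above $(w,v)$. Those with $w'$ fallible satisfy $\|B\|\in\N'(w',v')$ automatically. For the others, this condition says that $\|B^\circ\|\in\N(v')$, and every $v'\ge w$ occurs in such a pair, namely $(w,v')$. So $(w,v)\Vdash\Box B$ if and only if $w\Vdash\Box B^\circ$. The case of $\diam$ is the same.

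The formulas forced everywhere in the new model therefore include $\ML$ and all $\bot\imp B$. They are closed under the rules of $\CL$, and $A$ is not among them.
\end{proof}

\begin{theorem}\label{th:upper}
If $\LL$ has finitely many non-iterative axioms, then $\LL$, $\SL$ and $\ML$ are in \coNN. If moreover $\LL$ is non-degenerate and of rank~1, then so is $\CL$.
\end{theorem}
\begin{proof}
To certify $A\notin\SL$, guess a model as in Lemma~\ref{lem:fmp}, giving each $\N(w)$ as a table with $2^{|\W|}$ entries. An axiom with $m$ variables is checked by $|\W|\cdot2^{m|\W|}$ evaluations. The total time is doubly exponential. The logics $\LL$ and $\ML$ reduce to $\SL$, and $\CL$ reduces to $\ML$ by Lemma~\ref{lem:circ}.
\end{proof}

\section{A hard classical logic via tilings}\label{sec:hard}

We start from the following known result. It is an instance of \cite[Theorem~6.1.2]{BGG}, and is used in this form in \cite{Kazakov}.

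\begin{theorem}\label{th:domino}
There are a finite set $\mathit{Til}$ and relations $\mathit{Hor},\mathit{Ver}\subseteq\mathit{Til}^2$ for which the following problem is \NN-hard. Given $d_0,\dots,d_{n-1}\in\mathit{Til}$, and writing $e=2^{2^n}$, decide whether there is $\tau:\mathbb Z_e\times\mathbb Z_e\to\mathit{Til}$ such that $\tau(i,0)=d_i$ for $i<n$, and for all $i,j$,
\[(\tau(i,j),\tau(i+1,j))\in\mathit{Hor},\qquad(\tau(i,j),\tau(i,j+1))\in\mathit{Ver}.\]
\end{theorem}

We first express this problem with relations of arbitrary arity on a powerset algebra. We then pack these relations into a single family.

\subsection{Clauses over powerset algebras}

Let $\Omega=\{0,1\}^n$ be the set of valuations of $p_1,\dots,p_n$. For a propositional formula $B$ in these variables, let $[B]\subseteq\Omega$ be the set of valuations satisfying $B$.

\begin{definition}[Programs]
An \emph{atom} is an expression $Q(B_1,\dots,B_l)$, where $Q$ is a relation symbol and the $B_i$ are propositional formulas. A \emph{clause} is a sequent of atoms, and a \emph{program} is a finite set of clauses. A \emph{problem} consists of a number $n\ge1$, written in unary, and a finite set of atoms in $p_1,\dots,p_n$, called \emph{facts}.

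A \emph{solution} interprets the relation symbols by relations on $\pow(\Omega)$, subject to two conditions. For each fact $Q(B_1,\dots,B_l)$, the relation $Q$ contains $([B_1],\dots,[B_l])$. For each clause and each assignment of subsets of $\Omega$ to its variables, if all atoms on the left hold, then some atom on the right holds.
\end{definition}

\begin{lemma}\label{lem:program}
There is a program $\Pi$, with a single relation symbol $R$ of some arity $k\ge2$, for which solvability of problems is \NN-hard. Moreover, all atoms in $\Pi$ and in the problems may be required to have first argument $\bot$.
\end{lemma}
\begin{proof}
We begin with several symbols $G,\mathit{Nx},S$ and $T_d$ for $d\in\mathit{Til}$, and with the clauses
\begin{align}
G(x,y,z),\ \mathit{Nx}(z,z')&\seq G(x,\ y\land\neg z,\ z')\label{c1}\\
G(x,y,z),\ \mathit{Nx}(z,z')&\seq G(x\lor(y\land\neg z),\ y\land z,\ z')\label{c2}\\
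G(x,y,\bot)&\seq S\big(x\lor(z\land\neg x\land\neg y),\ y\lor(z\land\neg x\land\neg y)\big)\label{c3}\\
&\seq\{T_d(x,y)\mid d\in\mathit{Til}\}\label{c4}\\
S(x,x'),\ T_d(x,y),\ T_{d'}(x',y)&\seq\qquad\text{for }(d,d')\notin\mathit{Hor}\label{c5}\\
S(y,y'),\ T_d(x,y),\ T_{d'}(x,y')&\seq\qquad\text{for }(d,d')\notin\mathit{Ver}.\label{c6}
\end{align}
List $\Omega$ lexicographically as $\xi_0<\dots<\xi_{2^n-1}$, and identify $a\subseteq\Omega$ with the number $\sum_{\xi_j\in a}2^j\in\mathbb Z_e$. A number $i<n$ is then $[B_i]$ for a formula $B_i$ computable in time polynomial in $n$. Read $p_{n+1}$ as $\bot$. To $d_0,\dots,d_{n-1}$ we associate the facts
\[G(\bot,\top,p_1),\qquad\mathit{Nx}(p_i,p_{i+1})\ \ (1\le i\le n),\qquad S(\top,\bot),\qquad T_{d_i}(B_i,\bot)\ \ (i<n).\]

Consider the least relations $\mathit{Nx},G,S$ that contain these facts and satisfy \eqref{c1}--\eqref{c3}. The sets $[p_1],\dots,[p_{n+1}]$ are distinct. By induction on $i$, the relation $G$ therefore consists of the triples $(a,b,[p_i])$ in which $b$ is the set of all valuations with a given prefix of length $i-1$, and $a$ is the set of valuations preceding all of $b$. The triples ending in $\emptyset$ are thus $(\{\xi_0,\dots,\xi_{j-1}\},\{\xi_j\},\emptyset)$. For these, \eqref{c3} describes adding $1$ to a binary number whose lowest zero is in position $j$. Together with the fact $S(\top,\bot)$, this makes $S$ the successor relation of $\mathbb Z_e$.

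A tiling $\tau$ now gives a solution: take these least relations and $T_d=\tau^{-1}(d)$. Conversely, in any solution $S$ includes the successor relation. By \eqref{c4} we can choose for each $(a,b)$ a tile $d$ with $T_d(a,b)$, choosing $d_i$ at $(i,0)$ for $i<n$. By \eqref{c5} and \eqref{c6} this is a tiling.

Finally, replace each atom $Q(\bar B)$ with $R(\bot,\bar\varepsilon_Q,\bar B,\bot,\dots,\bot)$, where the $\bar\varepsilon_Q$ are distinct sequences of $\top$ and $\bot$ of a common length. As $\emptyset\ne\Omega$, this does not affect solvability.
\end{proof}

We fix $\Pi$ and $k$, and consider only problems as in the lemma. We may assume that all tuples in a solution have first component $\emptyset$, since the others can be discarded.

\subsection{The logic MX}

Let $h=k+3$. We use indices in $\mathbb Z_{2h}=\{0,\dots,2h-1\}$. An \emph{arc} is a set $I_j=\{j,j+1,\dots,j+h-1\}$, computed modulo $2h$. Take fresh variables $r_0,\dots,r_{2h-1}$ and put
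\[c_i=r_i\land\bigwedge_{j<i}\neg r_j,\qquad c_\star=\bigwedge_j\neg r_j,\qquad c_J=\bigvee_{i\in J}c_i\quad(J\subseteq\mathbb Z_{2h}).\]
Under any assignment, the truth sets of $c_\star,c_0,\dots,c_{2h-1}$ are pairwise disjoint and cover all points. Let $J_0=\{0,1,h\}$, write $\nabla A$ for $\neg\Box A$, and define
\begin{align*}
\Fr&=\nabla c_\star\land\bigwedge_i\Box(c_\star\lor c_i)\land\bigwedge_j\nabla c_{I_j}\land\nabla c_{J_0},\\
\cd{B_1,\dots,B_k}&=c_{J_0}\lor\bigvee_{j=1}^k\big((c_{j+1}\land B_j)\lor(c_{h+j+1}\land\neg B_j)\big),\\
\Pure(B)&=\nabla\cd{\top,B,\dots,B}\land\nabla\cd{\top,\neg B,\dots,\neg B}.
\end{align*}
The formula $\Fr$ will pin down the cells $c_i$. The formula $\cd{\bar B}$ stores the $j$-th argument in one cell and its complement in the opposite cell, so that $\nabla\cd{\bar B}$ can stand for $R(\bar B)$. The formula $\Pure(B)$ will say that $B$ looks the same in all the cells used for the arguments $2,\dots,k$.

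\begin{definition}[The logic $\MX$]
The axiom $X$ is the conjunction of
\begin{equation}\label{x0}
\Fr\land\Pure(x)\land\Pure(y)\imp\Pure(x\land y)
\end{equation}
and, for each clause $R(\bar A_1),\dots,R(\bar A_l)\seq R(\bar B_1),\dots,R(\bar B_{l'})$ of $\Pi$ with variables $x_1,\dots,x_m$, of
\begin{equation}\label{x1}
\Fr\land\bigwedge_{i\le m}\Pure(x_i)\land\bigwedge_{i\le l}\nabla\cd{\bar A_i}\imp\bigvee_{i\le l'}\nabla\cd{\bar B_i}.
\end{equation}
We put $\MX=\lo M+X$.
\end{definition}

The axiom $X$ has rank~1. In $\lo{MC}$, the formulas $\Box(c_\star\lor c_0)$ and $\Box(c_\star\lor c_1)$ together imply $\Box c_\star$. Hence $\neg\Fr\in\lo{MC}$, and $\MX\subseteq\lo{MC}\subseteq\lo K$.

With a problem $\mathcal I$ we associate, in polynomial time, the formula
\[\Theta_{\mathcal I}=\Fr\land\bigwedge_{i\le n}\Pure(p_i)\land\bigwedge_{R(\bar B)\text{ a fact of }\mathcal I}\nabla\cd{\bar B}.\]

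\begin{lemma}\label{lem:easy}
If $\Theta_{\mathcal I}$ is consistent in $\MX$, then $\mathcal I$ has a solution.
\end{lemma}
\begin{proof}
Let $\Phi$ be a maximal consistent set containing $\Theta_{\mathcal I}$. By monotonicity, equivalent formulas are interchangeable under $\Box$. In particular $\Pure(\neg B)$ is equivalent to $\Pure(B)$. Every propositional formula $B$ in $p_1,\dots,p_n$ is equivalent to one built from these variables with $\neg$ and $\land$. Hence \eqref{x0} gives $\Pure(B)\in\Phi$ for all such $B$.

Every subset of $\Omega$ has the form $[B]$. Let $R$ hold of $([B_1],\dots,[B_k])$ if $\nabla\cd{B_1,\dots,B_k}\in\Phi$; this does not depend on the choice of the $B_j$. The facts hold by the definition of $\Theta_{\mathcal I}$. The clauses hold by the instances of \eqref{x1} that leave the $r_i$ fixed.
\end{proof}

For the converse, we turn a solution $R\subseteq\pow(\Omega)^k$ into a family. Let
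\[Z=\Omega\times\mathbb Z_{2h},\qquad\W=Z\cup\{\star\},\qquad Z_i=\Omega\times\{i\},\qquad Z_J=\Omega\times J.\]
We call the sets $Z_i$ \emph{blocks}, and say that $Z_i$ and $Z_{i+h}$ are \emph{opposite}. The \emph{code} of a tuple $\bar a\in\pow(\Omega)^k$ is
\[\mathrm{code}(\bar a)=Z_{J_0}\cup\bigcup_{j=1}^k\Big(\big(a_j\times\{j+1\}\big)\cup\big((\Omega\setminus a_j)\times\{h+j+1\}\big)\Big).\]
Here $j+1$ ranges over $2,\dots,h-2$. Distinct tuples have distinct codes, and the following properties are immediate.
\begin{itemize}
\item[(a)] Each code and each set $Z_{I_j}$ has exactly $h|\Omega|=|Z|/2$ elements.
\item[(b)] A code includes exactly one pair of opposite blocks, namely $Z_0,Z_h$. A set $Z_{I_j}$ includes no such pair.
\item[(c)] A code is disjoint from $Z_{h-1}$, $Z_{h+1}$ and $Z_{2h-1}$.
\end{itemize}
Let $\Delta=\{(\Omega,a,\dots,a)\mid a\subseteq\Omega\}$. The \emph{generators} are the sets $Z_{I_j}$ and the codes of the tuples in $R\cup\Delta$. We define a family $\A$ on $\W$ by
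\[\alpha\notin\A\quad\text{if and only if}\quad\alpha=\{\star\}\text{ or }\alpha\text{ is included in a generator}.\]
We must show that $\A$ validates $X$ under all assignments, including unintended ones. The next lemma is the crucial step.

\begin{lemma}[Rigidity]\label{lem:rigid}
If an assignment makes $\Fr$ true in $\A$, then $\ts{c_\star}=\{\star\}$ and $\ts{c_i}=Z_i$ for all $i$.
\end{lemma}
\begin{proof}
Write $Y_\star,Y_i,Y_J$ for the truth sets of $c_\star,c_i,c_J$. Since $Y_\star\notin\A$ and $Y_\star\cup Y_i\in\A$, each $Y_i$ is non-empty. So $Y_{I_j}$ has at least two elements. As it is not in $\A$, it is included in a generator, and therefore omits $\star$. Every index lies in an arc, so $\star\in Y_\star$. From $Y_\star\notin\A$ we get $Y_\star=\{\star\}$. Thus the $Y_i$ partition $Z$.

The sets $Y_{I_j}$ and $Y_{I_{j+h}}$ are complementary in $Z$, and each is included in a generator. By (a), both are generators. They cannot both be codes, because any two codes share $Z_0$. So one of them has the form $Z_I$ for an arc $I$, and then so does the other. It follows that $Y_j=Y_{I_j}\setminus Y_{I_{j+1}}$ is a union of blocks. There are $2h$ blocks and $2h$ disjoint non-empty sets $Y_j$. Hence $Y_j=Z_{\pi(j)}$ for a permutation $\pi$ of $\mathbb Z_{2h}$ which permutes the arcs.

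Two distinct indices are adjacent in the cycle $\mathbb Z_{2h}$ if and only if exactly $h-1$ arcs contain both. So $\pi$ preserves adjacency, and has the form $\pi(j)=g+\varepsilon j$ with $\varepsilon\in\{1,-1\}$. Now
\[Y_{J_0}=Z_g\cup Z_{g+h}\cup Z_{g+\varepsilon}\]
is included in a generator. By (b), this generator is a code and $g\in\{0,h\}$. The four possibilities for $(g,\varepsilon)$ give the values $1$, $2h-1$, $h+1$, $h-1$ for $g+\varepsilon$. The last three are excluded by (c). So $g=0$, $\varepsilon=1$, and $\pi$ is the identity.
\end{proof}

Say that $\alpha\subseteq\W$ \emph{represents} $a\subseteq\Omega$ if $\alpha\cap Z_i=a\times\{i\}$ for all $i\in\{j+1,\,h+j+1\mid2\le j\le k\}$. If $\alpha$ and $\beta$ represent $a$ and $b$, then $\W\setminus\alpha$ and $\alpha\cap\beta$ represent $\Omega\setminus a$ and $a\cap b$.

\begin{lemma}[Decoding]\label{lem:decode}
Consider an assignment that makes $\Fr$ true in $\A$.
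\begin{itemize}
\item[(i)] $\Pure(B)$ is true if and only if $\ts B$ represents some subset of $\Omega$.
\item[(ii)] If $\ts{B_j}$ represents $a_j$ for $2\le j\le k$, then $\nabla\cd{\bot,B_2,\dots,B_k}$ is true if and only if $(\emptyset,a_2,\dots,a_k)\in R$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rigid}, each $c_i$ denotes $Z_i$.

(i) Let $\beta$ and $\beta'$ be the truth sets of $\cd{\top,B,\dots,B}$ and $\cd{\top,\neg B,\dots,\neg B}$. If $\ts B$ represents a set, both are codes of tuples in $\Delta$, so $\Pure(B)$ is true.

Conversely, suppose that $\beta,\beta'\notin\A$. Both sets include the four blocks $Z_0,Z_1,Z_h,Z_2$. They divide between them the $2(k-1)$ blocks used for the arguments $2,\dots,k$, and contain nothing else. So
\[|\beta|+|\beta'|=(8+2(k-1))\,|\Omega|=2h|\Omega|.\]
Each is included in a generator, so by (a) each is a generator. By (b), $\beta$ is the code of a tuple in $R\cup\Delta$. As $Z_2\subseteq\beta$, the first component of this tuple is $\Omega$, so the tuple is some $(\Omega,a,\dots,a)\in\Delta$. Comparing $\beta$ with this code block by block shows that $\ts B$ represents $a$.

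(ii) The truth set of $\cd{\bot,B_2,\dots,B_k}$ is the code of $(\emptyset,a_2,\dots,a_k)$. By (a), it lies outside $\A$ exactly when it is a generator. By (b), this means that the tuple is in $R\cup\Delta$, and it is not in $\Delta$.
\end{proof}

\begin{theorem}\label{th:classical}
A problem $\mathcal I$ has a solution if and only if $\Theta_{\mathcal I}$ is consistent in $\MX$. Hence $\MX$ is \coNN-hard.
\end{theorem}
\begin{proof}
One direction is Lemma~\ref{lem:easy}. For the other, let $R$ be a solution and $\A$ the family just constructed. It validates \eqref{x0} by Lemma~\ref{lem:decode}(i). Suppose that an assignment makes the antecedent of \eqref{x1} true. By Lemma~\ref{lem:decode}(i), each $\ts{x_i}$ represents some $a_i$. Then the truth set of any propositional formula in $x_1,\dots,x_m$ represents its value under $x_i\mapsto a_i$. By Lemma~\ref{lem:decode}(ii), the atoms on the left of the clause hold in $R$ under this assignment. So some atom on the right holds, and the consequent of \eqref{x1} is true.

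Taking $\N(w)=\A$ for all $w$, and the identity for $\le$, therefore yields an $\MX$-model. Assign $Z_i$ to $r_i$ and $[p_i]\times\mathbb Z_{2h}$ to $p_i$. Then $\Fr$ is true by the definition of $\A$, and the other conjuncts of $\Theta_{\mathcal I}$ are true by Lemma~\ref{lem:decode}. Hence $\neg\Theta_{\mathcal I}\notin\MX$. Hardness follows from Lemma~\ref{lem:program}.
\end{proof}

\section{Relating MX and its counterparts}\label{sec:rel}

We now rewrite $\neg\Theta_{\mathcal I}$ in a form on which a classical logic and its minimal counterpart agree. Call a formula \emph{simple} if it has the shape
\begin{equation}\label{simple}
\bigwedge_i\Box A_i\land\bigwedge_j\diam D_j\imp\Box B
\end{equation}
with all $A_i$, $D_j$ and $B$ propositional. These formulas are its \emph{arguments}.

\begin{lemma}\label{lem:agree}
A simple formula with positive arguments belongs to $\LL$ if and only if it belongs to $\ML$.
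\end{lemma}
\begin{proof}
We know that $\ML\subseteq\LL$. Conversely, suppose that \eqref{simple} is in $\LL$. On positive formulas, $t$ acts as the substitution $p\mapsto\Box_1p$. So $\SL$ contains $\bigwedge_i\Box_2A_i^t\land\bigwedge_j\diam_2D_j^t\imp\Box_2B^t$. Since $\Box_1$ is normal, it also contains
\[\Box_1\Big(\bigwedge_i\Box_1\Box_2A_i^t\land\bigwedge_j\Box_1\diam_2D_j^t\imp\Box_1\Box_2B^t\Big),\]
which is the translation of \eqref{simple}.
\end{proof}

\begin{lemma}\label{lem:positive}
Let $E$ be a simple formula \eqref{simple} in which $B$ is satisfiable, is not a tautology, and classically implies every $A_i$ and every $D_j$. One can compute in polynomial time a simple formula $E^+$ with positive arguments such that, for every classical logic $\LL$, $E\in\LL$ if and only if $E^+\in\LL$.
\end{lemma}
\begin{proof}
For each variable $q$ of $E$ take a fresh variable $q'$. Put $O=\bigvee_q(q\land q')$ and $U=\bigwedge_q(q\lor q')$. For an argument $F$, obtain $F'$ from the negation normal form of $F$ by replacing $\neg q$, $\bot$, $\top$ with $q'$, $O$, $U$. Let $F^+=O\lor(U\land F')$, and let $E^+$ result from $E$ by replacing each argument $F$ with $F^+$.

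Call a valuation of the old and new variables \emph{overfull} if it satisfies $O$, \emph{exact} if it satisfies $U$ but not $O$, and \emph{deficient} otherwise. The formula $F^+$ is true at overfull valuations, is false at deficient ones, and agrees with $F$ at exact ones. In particular, substituting $\neg q$ for each $q'$ turns $E^+$ into a formula equivalent to $E$. So $E^+\in\LL$ implies $E\in\LL$.

For the converse, choose valuations $\zeta_1$ and $\zeta_0$ of the old variables at which $B$ is true and false, respectively. Let $g$ send overfull valuations to $\zeta_1$, deficient ones to $\zeta_0$, and exact ones to their restrictions. Choose a propositional substitution $\sigma$ such that $\sigma(q)$ is true at $\zeta$ exactly when $q$ is true at $g(\zeta)$. Since $\zeta_1$ satisfies all $A_i$ and $D_j$, and $\zeta_0$ falsifies $B$, the formulas
\[A_i^+\imp\sigma(A_i),\qquad D_j^+\imp\sigma(D_j),\qquad\sigma(B)\imp B^+\]
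are tautologies. If $E\in\LL$, then $\sigma(E)\in\LL$, and $E^+$ follows by $\mathit{mon}_\Box$ and $\mathit{mon}_\diam$.
\end{proof}

\begin{theorem}\label{th:main}
Every set of formulas $\Lambda$ with $\MMX\subseteq\Lambda\subseteq\MX$ is \coNN-hard, already on simple formulas with positive arguments. The logics $\MX$, $\lo{S4}\oplus\MX$, $\MMX$ and $\CMX$ are \coNN-complete.
\end{theorem}
\begin{proof}
Apart from $\nabla c_\star$ and the formulas $\Box(c_\star\lor c_i)$, every conjunct of $\Theta_{\mathcal I}$ has the form $\nabla F$, where $F$ is propositional and classically inconsistent with $c_\star$. Hence $\neg\Theta_{\mathcal I}$ is equivalent in $\lo M$ to
\[E=\bigwedge_i\Box(c_\star\lor c_i)\land\bigwedge_F\diam\neg F\imp\Box c_\star,\]
and $E$ satisfies the hypotheses of Lemma~\ref{lem:positive}. By that lemma and Theorem~\ref{th:classical}, $\mathcal I$ is unsolvable if and only if $E^+\in\MX$. By Lemma~\ref{lem:agree}, this holds if and only if $E^+\in\MMX$, and thus if and only if $E^+\in\Lambda$. The fusion is hard because $\MX$ reduces to it. The upper bounds are given by Theorem~\ref{th:upper}.
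\end{proof}

The theorem also limits what proof theory can achieve for these logics. We regard sequents as pairs of finite sets. Call a calculus for $\Lambda$ \emph{tractably analytic} if it has the following two properties.
\begin{itemize}
\item[(i)] $A\in\Lambda$ if and only if $\seq A$ has a derivation made of subformulas of $A$.
\item[(ii)] Given a sequent and a set $\mathcal S$ of sequents, all made of subformulas of $A$, one can decide in time $2^{|A|^{O(1)}}$ whether the sequent is initial or follows from members of $\mathcal S$ by one rule application.
\end{itemize}
All calculi of \cite{Dal}, read with sets, are of this kind, and remain so when analytic cut is added.

\begin{corollary}\label{cor:nocalc}
No $\Lambda$ with $\MMX\subseteq\Lambda\subseteq\MX$ is in \textsc{NExpTime}. In particular, no such $\Lambda$ is in \PS\ or has a tractably analytic calculus.
\end{corollary}
\begin{proof}
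Otherwise $\coNN\subseteq\textsc{NExpTime}\subseteq\textsc{2ExpTime}$. Then $\NN=\coNN\subseteq\textsc{NExpTime}$, contradicting the nondeterministic time hierarchy theorem. With a tractably analytic calculus, one could compute in exponential time which of the at most $4^{|A|}$ relevant sequents are derivable.
\end{proof}

\section{Polynomial space via sequent calculi}\label{sec:pspace}

In this section, a sequent $\Gamma\seq\delta$ has a finite set $\Gamma$ on the left and at most one formula on the right. Its \emph{depth} is the largest modal depth of its formulas. We use the propositional rules in cumulative form. The initial sequents are $\Gamma,A\seq A$, and the rules are
\[\frac{\Gamma,A\land B,A,B\seq\delta}{\Gamma,A\land B\seq\delta}\qquad
\frac{\Gamma,A\lor B,A\seq\delta\quad\Gamma,A\lor B,B\seq\delta}{\Gamma,A\lor B\seq\delta}\]
\[\frac{\Gamma,A\imp B\seq A\quad\Gamma,A\imp B,B\seq\delta}{\Gamma,A\imp B\seq\delta}\]
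\[\frac{\Gamma\seq A\quad\Gamma\seq B}{\Gamma\seq A\land B}\qquad
\frac{\Gamma\seq A_i}{\Gamma\seq A_1\lor A_2}\qquad
\frac{\Gamma,A\seq B}{\Gamma\seq A\imp B}.\]
Consider a rule whose premisses are made of subformulas of the conclusion. We call it \emph{local} if the antecedent of each premiss includes that of the conclusion, and a \emph{jump} if each premiss has smaller depth than the conclusion.

\begin{lemma}\label{lem:height}
If all rules of a calculus are local or jumps, then every derivable sequent with $n$ subformulas has a derivation of height at most $(n+1)^3$.
\end{lemma}
\begin{proof}
In a smallest derivation, no sequent occurs twice on a branch. Going upwards, the depth never increases, so a branch has at most $n$ jumps. On a stretch without jumps the antecedent can only grow. It therefore takes at most $n+1$ values, each with at most $n+1$ succedents.
\end{proof}

\subsection{The twenty-eight standard logics}

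\begin{theorem}\label{th:28}
For each of the fourteen classical logics $\LL$ axiomatised over $\lo M$ by a subset of $\{N,C,P,D,T\}$, the logics $\ML$ and $\CL$ are \PS-complete.
\end{theorem}
\begin{proof}
By \cite[Section~5]{Dal}, each of these logics has a cut-free calculus extending the G1-calculus for $\lo{MPL}$ or $\lo{IPL}$. The additional rules are of two kinds. The rules for $T$ infer $\Gamma,\Box A\seq\delta$ from $\Gamma,A\seq\delta$, and $\Gamma\seq\diam A$ from $\Gamma\seq A$. Every other modal rule has one premiss, and its conclusion is obtained by prefixing a modality to each formula of the premiss.

Absorb left weakening and contraction in the usual way: keep principal formulas in the premisses of left rules, and allow additional antecedent formulas in initial sequents and in the conclusions of rules of the second kind. The latter rules are then jumps, and all the others are local. An alternating machine can guess a rule application and universally choose a premiss. By Lemma~\ref{lem:height} it needs only polynomial time, so the logic is in \PS\ \cite{CKS}.

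By the subformula property, each logic is conservative over $\lo{MPL}$ or $\lo{IPL}$. Their common implicational fragment is \PS-hard \cite{Statman}.
\end{proof}

\subsection{Diamond-free fragments}

The hard formulas of Theorem~\ref{th:main} contain both modalities, and we now show that this is unavoidable. Let $\LL$ be any non-degenerate logic of rank~1, with no assumption of finite or even recursive axiomatisability. For $s\ge1$ consider the weak aggregation axiom of Schotch and Jennings \cite{SJ}:
\[C_s\qquad\Box p_0\land\dots\land\Box p_s\imp\Box\bigvee_{i<j}(p_i\land p_j).\]
The axiom $C_1$ is $C$, and $C_s\in\LL$ implies $C_{s+1}\in\LL$.

\begin{definition}[Widths]
The set $\rho(\LL)\subseteq\mathbb N$ always contains $1$. It contains $0$ if $\Box\top\notin\LL$, and it contains $r\ge2$ if $C_{r-1}\notin\LL$.
\end{definition}

The positive members of $\rho(\LL)$ form an initial segment of the positive integers. So $\rho(\LL)$ is determined by two invariants: whether $\Box\top\in\LL$, and the least $s$, if any, with $C_s\in\LL$.

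\begin{lemma}\label{lem:width}\quad
\begin{itemize}
\item[(i)] Let $\A$ be a family on a finite set $\W$ that validates the axioms of $\LL$, and let $\beta\notin\A$. Then there is $\gamma\subseteq\W\setminus\beta$ with $|\gamma|\in\rho(\LL)$ that meets every member of $\A$.
\item[(ii)] For each $r\in\rho(\LL)$ there is a family $\A_r$ on $\{\star,1,\dots,r\}$ that validates the axioms of $\LL$, omits $\{\star\}$, and contains $\{\star,i\}$ for $1\le i\le r$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By soundness, $\A$ validates all rank~1 theorems of $\LL$. Extend $\beta$ to a maximal set $\beta'\notin\A$, and put $\gamma=\W\setminus\beta'$. This set meets every member of $\A$. If $\gamma=\emptyset$, then $\A$ refutes $\Box\top$. If $|\gamma|=r\ge2$, then the $r$ sets $\beta'\cup\{w\}$ with $w\in\gamma$ belong to $\A$ and refute $C_{r-1}$. In all cases $|\gamma|\in\rho(\LL)$.

(ii) For $r=1$ take $\U_1$. For $r=0$, Lemma~\ref{lem:fmp} gives a family that validates the axioms and refutes $\Box\top$. It is empty, and so is its image on $\{\star\}$. For $r\ge2$, the same lemma gives a family $\A$ that validates the axioms and has members $\alpha_1,\dots,\alpha_r$ with $\beta:=\bigcup_{i<j}(\alpha_i\cap\alpha_j)\notin\A$. Take its image under the map that sends $\beta$ to $\star$, each $\alpha_i\setminus\beta$ to $i$, and the remaining points to $1$.
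\end{proof}

The modal rule below follows the idea of inference from partitions in \cite{SJ}. Write $\Box^-\Gamma=\{A\mid\Box A\in\Gamma\}$. A \emph{cover} of $\Gamma$ is a list of sets $\Sigma_1,\dots,\Sigma_r$ with union $\Box^-\Gamma$, where $r\in\rho(\LL)$ and $r\le|\Box^-\Gamma|+1$.

\begin{definition}
The calculus $\lo G_{\rho(\LL)}$ operates on $\diam$-free sequents with exactly one succedent. It has the initial sequents and propositional rules above, and the following rule: infer $\Gamma\seq\Box B$ from a set of premisses of the form $\Sigma\seq B$ with $\Sigma\subseteq\Box^-\Gamma$, provided that every cover of $\Gamma$ has a member $\Sigma$ for which $\Sigma\seq B$ is a premiss.
\end{definition}

\begin{theorem}\label{th:box}
Let $\LL$ be non-degenerate and of rank~1. A $\diam$-free formula $A$ belongs to $\ML$ if and only if $\seq A$ is derivable in $\lo G_{\rho(\LL)}$. The $\diam$-free fragments of $\ML$ and $\CL$ depend only on $\rho(\LL)$, and are \PS-complete.
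\end{theorem}
\begin{proof}
($\Leftarrow$) By Lemma~\ref{lem:fmp}, it suffices to show that in a finite $\LL$-model, a world forcing the antecedent of a derivable sequent forces its succedent. Only the modal rule needs attention. Suppose that $w$ forces $\Gamma$, and that $\|B\|\notin\N(v)$ for some $v\ge w$. By Lemma~\ref{lem:width}(i), there is a set $\gamma$ disjoint from $\|B\|$, with $|\gamma|\in\rho(\LL)$, that meets $\|F\|$ for each $F\in\Box^-\Gamma$. Discarding points, but keeping at least one if $\gamma\neq\emptyset$, we may assume $|\gamma|\le|\Box^-\Gamma|+1$. The sets $\Sigma_u=\{F\in\Box^-\Gamma\mid u\Vdash F\}$ for $u\in\gamma$ form a cover. So some $\Sigma_u\seq B$ is a premiss, and $u\Vdash B$ by the induction hypothesis. This contradicts the choice of $\gamma$.

($\Rightarrow$) Suppose that $\seq A$ is underivable. All formulas below are subformulas of $A$. Say that $\Gamma$ is \emph{saturated for $F$} if it is maximal among the sets for which $\Gamma\seq F$ is underivable. The antecedent of any underivable sequent extends to a set saturated for its succedent. By maximality and the left rules, a saturated set $\Gamma$ contains both conjuncts of each of its conjunctions and a disjunct of each of its disjunctions. Likewise, if $F_1\imp F_2\in\Gamma$, then $F_2\in\Gamma$ or $\Gamma\seq F_1$ is underivable.

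We build a model whose worlds are a point $\star$, the pairs $(\Gamma,\bullet)$ with $\Gamma$ saturated, and the pairs $(\Gamma,B)$ with $\Gamma$ saturated and $\Gamma\seq\Box B$ underivable. Pairs are ordered by inclusion of their first components, and $\star$ is comparable only with itself. At $(\Gamma,\cdot)$, a variable $p$ holds if $p\in\Gamma$, and $f$ holds if $\bot\in\Gamma$. All variables, including $f$, hold at $\star$.

Put $\N(\star)=\N(\Gamma,\bullet)=\U_\star$. For a world $(\Gamma,B)$, the modal rule shows that there is a cover $\Sigma_1,\dots,\Sigma_r$ of $\Gamma$ with every $\Sigma_i\seq B$ underivable. Extend $\Sigma_i$ to a set $\Gamma_i$ saturated for $B$. Let $\N(\Gamma,B)$ be the image of $\A_r$ under $\star\mapsto\star$ and $i\mapsto(\Gamma_i,\bullet)$. This is an $\LL$-model, and $\star$ forces every formula.

We show by induction on $F$ that $(\Gamma,\cdot)$ forces $F$ if $F\in\Gamma$, and does not force $F$ if $\Gamma\seq F$ is underivable. For variables, $\bot$, conjunctions and disjunctions, this follows from the initial sequents, saturation and the right rules.
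\begin{itemize}
\item[($\imp$)] Let $F_1\imp F_2\in\Gamma$. For each saturated $\Gamma'\supseteq\Gamma$, either $F_2\in\Gamma'$ or $\Gamma'\seq F_1$ is underivable. So every world above $(\Gamma,\cdot)$ that forces $F_1$ forces $F_2$. If instead $\Gamma\seq F_1\imp F_2$ is underivable, then $\Gamma\cup\{F_1\}$ extends to a set $\Gamma'$ saturated for $F_2$, and $(\Gamma',\bullet)$ forces $F_1$ but not $F_2$.
\item[($\Box$)] Let $\Box F\in\Gamma$ and $\Gamma\subseteq\Gamma'$. Since $\star\Vdash F$, we have $\|F\|\in\N(\Gamma',\bullet)$. At a world $(\Gamma',B)$, the formula $F$ belongs to some member $\Sigma_i$ of the chosen cover. So the preimage of $\|F\|$ includes $\{\star,i\}$, and $\|F\|\in\N(\Gamma',B)$. If instead $\Gamma\seq\Box F$ is underivable, then $(\Gamma,F)$ is a world above $(\Gamma,\cdot)$. There the preimage of $\|F\|$ is $\{\star\}$, so $\|F\|\notin\N(\Gamma,F)$.
\end{itemize}
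A set saturated for $A$ now gives a world that does not force $A$. Hence $A\notin\ML$.

The modal rule is a jump. An alternating machine handles it by choosing a cover universally and a member of the cover existentially. So Lemma~\ref{lem:height} gives membership in \PS. The statements about $\CL$ follow from Lemma~\ref{lem:circ}, because $\circ$ introduces no diamonds. Finally, the calculus shows that $\ML$ is conservative over $\lo{MPL}$, and then Lemma~\ref{lem:circ} shows that $\CL$ is conservative over $\lo{IPL}$. Hardness follows from \cite{Statman}.
\end{proof}

\section{Discussion}\label{sec:disc}

\textbf{The cost of non-iterative axioms.}
Theorems~\ref{th:upper} and~\ref{th:main} show that the bound coming from Lewis's finite models is optimal. The lower bound needs one unary monotone modality, one axiom of rank~1, and formulas of modal depth one. The logic $\MX$ is designed for the purpose and has no intended reading. Its significance is that the side conditions in the general \PS\ theorems of \cite{SP,LP} cannot be removed, even for finitely axiomatised sublogics of $\lo K$. Passing to the minimal or constructive counterpart does not lower the worst case.

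\textbf{The two definitions of minimal counterparts.}
The definition by translation applies to every classical logic, and yields a decidable logic whenever there are finitely many non-iterative axioms. The definition by single-succedent restriction presupposes a cut-free calculus. By Corollary~\ref{cor:nocalc}, neither $\MX$ nor $\MMX$ has one in any tractably analytic format. Non-iterativity therefore does not suffice to make the second method available in the form used in \cite{Dal}.

\textbf{The role of the diamond.}
The family $\{\alpha\mid\alpha\not\subseteq\{\star\}\}$ on $\{\star,1,\dots,r\}$ never makes $\Fr$ true, so it validates $X$. For $r\ge2$ it refutes $C_{r-1}$. Also $\Box\top\notin\MX$, because $\MX\subseteq\lo{MC}$. Hence $\rho(\MX)=\rho(\lo M)=\mathbb N$. By Theorem~\ref{th:box}, the \coNN-complete logic $\MMX$ has exactly the same $\diam$-free theorems as the \PS-complete logic $\lo{M.M}$. The whole effect of the axiom $X$ is confined to formulas that contain $\diam$.

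\textbf{Open questions.}
We do not know whether $\MMX$ is itself finitely axiomatisable. Our general results on $\CL$ and on $\diam$-free fragments assume rank~1, and so do not cover arbitrary axioms that, like $T$, have variables outside the modalities. Finally, it would be interesting to know whether one can decide, from a finite set of non-iterative axioms, if the resulting logic has a tractably analytic calculus.

\end{document}
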